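\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\om}{\Omega}
\newcommand{\oom}{\overline{\Omega}}
\newcommand{\pa}{\partial}
\newcommand{\pb}{\bar{\partial}}
\newcommand{\ino}{\int_{\Omega}}
\newcommand{\al}{\alpha}
\newcommand{\lm}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\LE}{{\bf (LE)}}
\newcommand{\HH}{{\bf (H)}}
\newcommand{\PL}{{\bf (P)}$_{\lambda}$}
\newcommand{\graf}[1]{\left\{\begin{array}{ll}#1\end{array}\right.}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\parindent=0pt
\parskip=3pt

\title[Uniqueness for the planar Lane-Emden system]{The Lane-Emden system in
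symmetric convex planar domains: uniqueness and nondegeneracy for all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Dirichlet problem for the Lane-Emden system has exactly one
positive solution, for every superlinear pair of exponents, in any smooth
bounded convex planar domain with two axes of symmetry. The solution is
nondegenerate and has Morse index one. The nodal line arguments used for a
single equation are replaced by an identity which writes the second variation
as a sum of squares. We deduce uniqueness for the hinged plate equation and
for extremals of second order Sobolev inequalities, and we give applications
to a Hamiltonian system of free boundary type and to the associated Gelfand
problem.
\end{abstract}
\maketitle

\tableofcontents

\section{\bf Introduction}

Let $\om\subset\R^2$ be a bounded convex domain of class $C^3$. The subject of
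this paper is the Lane-Emden system
$$
\graf{-\Delta u_1=u_2^{p_2}&\mbox{in }\om\\
-\Delta u_2=u_1^{p_1}&\mbox{in }\om\\
u_1>0,\quad u_2>0&\mbox{in }\om\\
u_1=0,\quad u_2=0&\mbox{on }\pa\om}\qquad\qquad\mbox{\LE}
$$
where $u_i\in C^2(\om)\cap C(\oom)$ and the exponents range in the superlinear
region,
$$
\bp=(p_1,p_2)\in\mathcal{E}:=\{p_1>0,\ p_2>0,\ p_1p_2>1\}.
$$
In the plane all these exponents are subcritical and solutions are known to
exist, see \cite{BST}. The question is whether there is only one.

Our starting point is the work of Bartolucci, Hu, Jevnikar, Wei and Yang
\cite{BHJWY} on two related problems. The first one, posed for $|\om|=1$, is
the system of free boundary type
$$
\graf{-\Delta\psi_1=(\al_2+\lm\psi_2)_+^{p_2},\quad
-\Delta\psi_2=(\al_1+\lm\psi_1)_+^{p_1}&\mbox{in }\om\\[3pt]
\ino(\al_i+\lm\psi_i)_+^{p_i}=1,\quad \psi_i|_{\pa\om}=0,&i=1,2,}
\qquad\mbox{\PL}
$$
in which $\lm\geq0$ is given and the constants $\al_i$ are unknown. The $i$-th
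component has a free boundary when $\al_i<0$. The second one is the Gelfand
type system
$$
\graf{-\Delta v_1=\mu_2(1+v_2)^{p_2},\quad
-\Delta v_2=\mu_1(1+v_1)^{p_1}&\mbox{in }\om\\[3pt]
v_i>0\mbox{ in }\om,\quad v_i|_{\pa\om}=0,&i=1,2.}\qquad\mbox{\HH}
$$
In \cite{BHJWY} uniqueness for \PL\ is proved below a spectral threshold. The
authors ask for information about the non minimal solutions of \HH, and they
expect that $\al_1$ and $\al_2$ in general do not reach zero together if
$p_1\neq p_2$. Both questions lead to \LE, which after a scaling is the case
$\al_1=\al_2=0$ of \PL\ and the limit of \HH\ as $\mu_1,\mu_2\to0$.

If $p_1=p_2$, then $u_1=u_2$ and \LE\ is the Lane-Emden equation. For this
equation Dancer \cite{Dan} proved uniqueness in planar domains which are
symmetric and convex in two orthogonal directions, see also \cite{DGP}, and
Lin \cite{Lin} proved uniqueness of least energy solutions in convex planar
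domains. Very recently uniqueness has been obtained in convex planar domains
without any symmetry (\cite{CLPZZ,BCDT}).

Much less is known if $p_1\neq p_2$. Uniqueness holds in the sublinear case
$p_1p_2<1$ and in balls, where the problem reduces to an ODE
(\cite{Dal1,Dal2,SN}). For $\bp\in\mathcal{E}$ and domains other than balls,
the results we know of are asymptotic. Chen, Li and Zou \cite{CLZ} proved
uniqueness and nondegeneracy in smooth convex planar domains if
$|p_1-p_2|\leq L$ and $p_1,p_2\geq p_0(\om,L)$, and Guo and Pu \cite{GP}
proved local uniqueness of concentrating solutions with two large exponents.
The obstacle is that the scalar proofs depend on the nodal lines of solutions
of the linearized equation, or on the power concavity of ground states.
Neither tool is available for the system.

We treat all exponents in the following class of domains, which contains for
instance all ellipses.

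{\bf Definition.} {\it A bounded convex domain $\om\subset\R^2$ of class $C^3$
is {\rm symmetric} if it is invariant under the reflections in two distinct
lines, not necessarily orthogonal.}

For a solution of \LE\ put $V_i=p_iu_i^{p_i-1}$, and let
$0<\Lambda_1\leq\Lambda_2\leq\cdots$ be the positive eigenvalues, repeated
according to multiplicity, of
\begin{equation}\label{eig}
-\Delta\phi_1=\Lambda V_2\phi_2,\qquad-\Delta\phi_2=\Lambda V_1\phi_1,\qquad
\phi_1,\phi_2\in H^1_0(\om),
\end{equation}
see section \ref{sec3}. The solution is nondegenerate if $1$ is not an
eigenvalue, and by its Morse index we mean the number of $\Lambda_l$ smaller
than $1$. Our main result is the following.

\begin{theorem}\label{thmLE}
Let $\om$ be symmetric and $\bp\in\mathcal{E}$.
\begin{itemize}
\item[1.] \emph{(Uniqueness)} Problem \LE\ has exactly one solution
$\bu=(u_1,u_2)$.
\item[2.] \emph{(Nondegeneracy)} It holds
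$\Lambda_1=(p_1p_2)^{-\frac12}<1<\Lambda_2$. In particular $\bu$ is
nondegenerate and has Morse index one.
\item[3.] \emph{(Analyticity)} The map
$\mathcal{E}\ni\bp\mapsto\bu\in(C^1(\oom))^2$ is real analytic.
\end{itemize}
\end{theorem}

The exponents may be arbitrarily far from each other, one of them may be
smaller than $1$, and no assumption is made on the energy. Two fourth order
problems are covered as particular cases.

\begin{corollary}\label{cor}
Let $\om$ be symmetric.
\begin{itemize}
\item[$(a)$] For any $p>1$, the hinged plate problem $\Delta^2u=u^p$ in $\om$,
$u=\Delta u=0$ on $\pa\om$, has exactly one positive classical solution.
\item[$(b)$] For any $1<q<s<+\infty$, the minimizer of
$\|\Delta u\|_q/\|u\|_s$ on $(W^{2,q}(\om)\cap W^{1,q}_0(\om))\setminus\{0\}$
is unique up to a constant factor.
\end{itemize}
\end{corollary}

Concerning the two questions from \cite{BHJWY}, we obtain the following.

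\begin{theorem}\label{thmH}
Let $\om$ be symmetric.
\begin{itemize}
\item[$(a)$] \emph{(Exact multiplicity)} For any $\bp\in\mathcal{E}$ there is
$\mu_0>0$ such that \HH\ has exactly two solutions whenever
$0<\mu_1,\mu_2<\mu_0$.
\item[$(b)$] \emph{(Onset of the free boundaries)} Let $|\om|=1$. There is a
relatively closed set $\mathcal{Z}\subset\mathcal{E}$ of measure zero,
containing the diagonal, with the following property. If
$\bp\in\mathcal{E}\setminus\mathcal{Z}$, then for no $\lm$ does \PL\ have a
solution with $\al_1=\al_2=0$. If $\bp\in\mathcal{Z}$, then such a solution
exists for exactly one $\lm$, and it is unique.
\end{itemize}
\end{theorem}

Let us describe the proof of Theorem \ref{thmLE}, whose main point is the
inequality $\Lambda_2>1$. In the plane the divergence free stress tensor of a
solution has a potential $y:\oom\to\R^2$, the gradient of the classical Airy
function. Out of $y$ and the scaling invariance we build two functions
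$\zeta_1,\zeta_2$, see \eqref{zeta}. Their positivity is a nonlocal gradient
estimate, which we prove by a maximum principle for the minimum of two
auxiliary functions. Then we evaluate the second variation on infinitesimal
translations and scalings with variable coefficients. If the coefficients are
tied together by a scalar Neumann problem, the result is a sum of squares, one
of which has the weight $\zeta_1\zeta_2$, plus a boundary term containing the
curvature (Lemma \ref{identity}). The Neumann problem costs one solvability
condition, and this accounts for the one negative direction.

Some ingredients have well known origins. The two conservation laws behind
Lemma \ref{identity} are linearized Rellich-Pohozaev identities
(\cite{Mit}). The use of a Neumann problem to produce a curvature term is
modelled on Reilly's formula \cite{Rei}. For $p_1=p_2$, the length measure of
the curve $y(\pa\om)$ is the boundary flux measure which is central in
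\cite{CLPZZ,BCDT}, although the arguments there are of a different kind. The
passage from nondegeneracy to uniqueness by continuation in the exponents
follows \cite{Lin,DGP}.

Symmetry plays no role in section \ref{sec3}. Its essential use is in the proof
that $\zeta_1,\zeta_2$ are positive, which we are not able to carry out in a
general convex domain. Uniqueness in that generality remains open.

Section \ref{sec2} contains the a priori estimates and section \ref{sec3} the
spectral analysis. The results stated above are proved in section \ref{sec4}.
The starting point of the continuation is treated in Appendix \ref{app}.

\section{\bf A priori estimates}\label{sec2}

Throughout, $\{i,j\}=\{1,2\}$. We write $d$ for the distance from $\pa\om$,
$\nu$ for the exterior unit normal, $\tau$ for the counterclockwise unit
tangent and $\kappa\geq0$ for the curvature, so that
$\pa_\tau\nu=\kappa\tau$. The Green operator of $-\Delta$ with Dirichlet
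conditions is $G$, and $C_0=\|G[1]\|_\infty$. We fix
$0<r<\min\{1,p_1,p_2\}$ and put
\begin{equation}\label{ai}
a_i=\frac{2(p_j+1)}{p_1p_2-1},\quad k=a_1+a_2+1,\quad\mbox{so that}\quad
a_ip_i=a_j+2,\quad a_i(p_i+1)=k+1.
\end{equation}

In this section $\om$ is symmetric. All its axes pass through the barycenter,
which we take as the origin. Either $\om$ is a disk, or the reflections which
preserve $\om$ generate a finite dihedral group. In both cases there are unit
vectors $e_1,e_2$, normal to two axes, such that the sector
$$
\mathcal{C}=\{x\in\R^2:\ x\cdot e_1\geq0,\ x\cdot e_2\geq0\}
$$
has opening at most $\frac\pi2$, and its images under the group generated by
the two reflections cover the plane. Note that
\begin{equation}\label{cone}
x\cdot x'\geq0\quad\mbox{for any }x,x'\in\mathcal{C}.
\end{equation}

In view of Theorem \ref{thmH} we first consider, for $\al_1,\al_2\in[0,1]$,
the problem
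\begin{equation}\label{LEa}
-\Delta u_j=(\al_i+u_i)^{p_i},\quad u_i>0\ \mbox{ in }\om,\qquad
u_i=0\ \mbox{ on }\pa\om,\qquad i=1,2.
\end{equation}
By Schauder theory and the Hopf lemma, any solution satisfies
$u_i\in C^{2,r}(\oom)\cap C^\infty(\om)$, $C^{-1}d\leq u_i\leq Cd$ and
$\nabla u_i=-|\nabla u_i|\nu\neq0$ on $\pa\om$. The first lemma is an
application of the moving plane method (\cite{GNN,BN}). We include the proof
because an exponent may be smaller than $1$.

\begin{lemma}\label{mp}
Let $(u_1,u_2)$ solve \eqref{LEa} and let $e$ be a unit normal to an axis of
$\om$. Then $u_i$ is even with respect to this axis and $\pa_eu_i<0$ in
$\om_e:=\{x\in\om:\,x\cdot e>0\}$. In particular $-\nabla u_i\in\mathcal{C}$
in $\om\cap\mathcal{C}$, and $u_i$ is nonincreasing along the rays from the
origin.
\end{lemma}

\begin{proof}
For $0<t<t_0:=\max_{\oom}x\cdot e$, let $\Sigma_t=\{x\in\om:\,x\cdot e>t\}$
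and $w_i(x)=u_i(x^t)-u_i(x)$, where $x^t$ is the reflection of $x$ in
$\{x\cdot e=t\}$. By convexity and symmetry $w_i$ is defined in $\Sigma_t$, and
on $\pa\Sigma_t$ it is nonnegative and not identically zero. We have
$a^p-b^p\leq\max\{1,p\}a^{p-1}(a-b)$ for $0<b\leq a$, and
$(\al_i+u_i)^{p_i-1}\leq C/d$. Hence $-\Delta w_j\geq-Cw_i^-/d$. Testing with
$w_j^-$ and using the inequalities of Hardy and Poincar\'e, we find
$$
\|\nabla w_j^-\|_2^2\leq C\|w_i^-/d\|_2\|w_j^-\|_2\leq
C'|\{w_j<0\}|^{\frac12}\|\nabla w_i^-\|_2\|\nabla w_j^-\|_2,
$$
with $C'$ independent of $t$. Thus, if both sets $\{w_j<0\}$ have small
measure, they are empty. This is the case for $t$ close to $t_0$. If
$w_1,w_2\geq0$ for some $t$, then they are superharmonic, hence positive, and
so the sets $\{w_j<0\}$ have small measure for nearby values of $t$. Therefore
the set of $t\in(0,t_0)$ with $w_1,w_2\geq0$ is nonempty, open and closed. The
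Hopf lemma gives $\pa_eu_i<0$ in $\om_e$. Evenness follows by letting $t\to0$
and exchanging $e$ with $-e$. The last assertion follows by taking $e=e_1,e_2$
and using \eqref{cone}.
\end{proof}

Let $C^1_0(\oom)$ be the space of $C^1(\oom)$ functions vanishing on $\pa\om$,
and consider its open subset
$\mathcal{P}=\{u\in C^1_0(\oom):\,\inf_\om u/d>0\}$.

\begin{lemma}\label{cpt}
Let $\bu_n=(u_{1,n},u_{2,n})$ solve \eqref{LEa} with exponents
$\bp_n\to\bp\in\mathcal{E}$ and with $\al_{i,n}\to0$,
$\al_{i,n}\leq\|u_{i,n}\|_\infty$, $i=1,2$. Then a subsequence converges in
$(C^1(\oom))^2$ to a solution of \LE\ with exponents $\bp$.
\end{lemma}

\begin{proof}
We use the rescaling argument of \cite{GS} and omit the index $n$. By Lemma
\ref{mp}, $u_i$ has its maximum at the origin. Suppose that
$M=\max_i(\al_i+u_i(0))^{1/a_i}\to+\infty$ along a subsequence. The functions
$U_i(x)=M^{-a_i}(\al_i+u_i(x/M))$ satisfy $-\Delta U_j=U_i^{p_i}$,
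$0<U_i\leq1$ and $\max_iU_i(0)=1$ in $M\om$. A subsequence converges in
$C^1_{\rm loc}(\R^2)$ to a pair with the same properties in $\R^2$, except that
it is only nonnegative. Nonnegative superharmonic functions in the plane are
constant, so the equations force the limit to vanish, a contradiction.

Hence $\bu_n$ is bounded in $L^\infty$, and so precompact in $C^1$. Moreover
$\|u_j\|_\infty\leq C_0(2\|u_i\|_\infty)^{p_i}$ for $i=1,2$. Since
$p_1p_2>1$, both norms stay away from zero, and the limit is positive by the
strong maximum principle.
\end{proof}

From now on, until the end of section \ref{sec3}, $(u_1,u_2)$ is a solution of
\LE. We identify $\R^2$ with $\C$, with coordinate $z$, and write $\pa=\pa_z$,
$\pb=\pa_{\bar z}$. The scalar product is always denoted by a dot,
$X\cdot Y=\re(X\bar Y)$, and juxtaposition is the complex product. For a real
function $\phi$ and a vector field $X$ we have
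$$
\nabla\phi=2\pb\phi,\qquad\dv X=2\re\pa X,\qquad X\cdot\nabla=X\pa+\bar X\pb.
$$
Let us set
$$
f_i=u_i^{p_i},\qquad F_i=\frac{u_i^{p_i+1}}{p_i+1},\qquad F=F_1+F_2,\qquad
g_i=\nabla u_i.
$$
Since $\pa g_i=-\frac12f_j$, we have
\begin{equation}\label{closed}
\pa(g_1g_2)=-\tfrac12(f_1g_1+f_2g_2)=-\pb F.
\end{equation}
Thus there is a unique $y\in C^{2,r}(\oom,\C)\cap C^\infty(\om,\C)$ such that
\begin{equation}\label{y}
\pa y=F,\qquad\pb y=-g_1g_2,\qquad\int_{\pa\om}y\,ds=0.
\end{equation}
Its differential is
\begin{equation}\label{Dy}
Dy\,X=FX-g_1g_2\bar X=(F+g_1\cdot g_2)X-(X\cdot g_1)g_2-(X\cdot g_2)g_1,
\end{equation}
and in particular
\begin{equation}\label{yid}
\Delta y=2\nabla F,\quad Dy\,g_i=Fg_i-|g_i|^2g_j\ \mbox{ in }\om,\qquad
\pa_\tau y=|g_1||g_2|\,\tau\ \mbox{ on }\pa\om.
\end{equation}
The two functions mentioned in the introduction are
\begin{equation}\label{zeta}
\zeta_i=a_iFu_i-g_i\cdot(ky+a_ju_jg_i),\qquad i=1,2.
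\end{equation}

\begin{lemma}\label{bdry}
We have $y\cdot\nu>0$ on $\pa\om$. If $e$ is a unit normal to an axis and
$\rho$ is the reflection in this axis, then $y\circ\rho=\rho\circ y$ and
$y\cdot e\geq0$ on $\pa\om_e$.
\end{lemma}

\begin{proof}
Let $e$ be any unit vector. By convexity, $x\cdot e$ is monotone on the two
arcs of $\pa\om$ which join a minimum point of $x\cdot e$ to a maximum point.
By \eqref{yid}, $\pa_\tau(y\cdot e)$ and $\pa_\tau(x\cdot e)$ have the same
sign. Taking $e=\nu(x_0)$, we see that $y\cdot e$ is not constant on $\pa\om$
and has its maximum at $x_0$. Since its mean is zero,
$y(x_0)\cdot\nu(x_0)>0$.

Now let $e$ be normal to an axis. By Lemma \ref{mp} and \eqref{Dy}, the maps
$y$ and $\rho\circ y\circ\rho$ have the same differential. Both have zero mean
on $\pa\om$, so they coincide, and $y\cdot e=0$ on the axis. Along the arc
$\pa\om\cap\{x\cdot e\geq0\}$ the function $y\cdot e$ starts from $0$, is first
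nondecreasing and then nonincreasing, and ends at $0$. Hence it is nonnegative.
\end{proof}

The main estimate of this section bounds the gradients in terms of $y$.

\begin{proposition}\label{grad}
Let $e$ be a unit normal to an axis and $c_i=\min\{1,\frac2{p_i+1}\}$. Then
$$
y\cdot e+c_iu_i\,\pa_eu_j\geq0\quad\mbox{in }\om_e,\qquad i=1,2.
$$
\end{proposition}

\begin{proof}
Fix $\theta\in(0,1)$ and put $b_i=\theta c_i$,
$P_i=y\cdot e+b_iu_i\pa_eu_j$. It suffices to prove that $P_1,P_2\geq0$. This
holds on $\pa\om_e$ by Lemmas \ref{mp} and \ref{bdry}.

STEP 1. We derive an equation for $P_i$. By \eqref{yid} and \LE,
\begin{align*}
\Delta P_i&=2f_i\pa_eu_i+2f_j\pa_eu_j+
b_i\left(-f_j\pa_eu_j+2g_i\cdot\nabla\pa_eu_j-p_if_i\pa_eu_i\right),\\
g_i\cdot\nabla P_i&=F\pa_eu_i-(1-b_i)|g_i|^2\pa_eu_j+
b_iu_i\,g_i\cdot\nabla\pa_eu_j.
\end{align*}
The second derivatives of $u_j$ can be eliminated. With
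$\gamma_i=-\pa_eu_i/u_i$, which is positive in $\om_e$, we obtain
\begin{equation}\label{Peq}
\begin{split}
-\Delta P_i+\frac2{u_i}\,g_i\cdot\nabla P_i={}&
p_i\big(2-b_i(p_i+1)\big)F_i\gamma_i+2(1-b_i)\frac{u_j}{u_i}|g_i|^2\gamma_j\\
&+F_j\big((2-b_i)(p_j+1)\gamma_j-2\gamma_i\big).
\end{split}
\end{equation}
On the right hand side the first term is positive and the second one is
nonnegative.

STEP 2. We show that the third term is nonnegative wherever $P_i\leq P_j$.
Since $P_i=y\cdot e-b_iu_1u_2\gamma_j$, at such points
$c_i\gamma_j\geq c_j\gamma_i$. So it is enough to check that
$$
(2-c_i)(p_j+1)c_j\geq2c_i.
$$
If $p_j\geq1$, then $(p_j+1)c_j=2$ and the inequality follows from $c_i\leq1$.
If $p_j<1$, then $c_j=1$, $p_i>1$ and $2-c_i=p_ic_i$. The inequality becomes
$p_ip_j+p_i\geq2$, which is true.

STEP 3. Suppose that $\min\{P_1,P_2\}$ has a negative minimum on
$\overline{\om_e}$. It is attained by some $P_i$ at a point $x_0\in\om_e$. Then
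$x_0$ is a minimum point of $P_i$ and $P_i(x_0)\leq P_j(x_0)$. At $x_0$ the
left hand side of \eqref{Peq} is nonpositive and the right hand side is
positive, which is impossible.
\end{proof}

\begin{corollary}\label{pos}
The functions $\zeta_1,\zeta_2$ are positive on $\oom$.
\end{corollary}

\begin{proof}
On $\pa\om$ we have $\zeta_i=k|g_i|\,y\cdot\nu>0$. By symmetry it remains to
consider points of $\om\cap\mathcal{C}$. There $-g_i\in\mathcal{C}$ by Lemma
\ref{mp} and $y+c_ju_jg_i\in\mathcal{C}$ by Proposition \ref{grad}. By
\eqref{ai} we have $a_j<k$ and $a_j(p_j+1)=k+1<2k$, that is $a_j<kc_j$. Hence
$$
ky+a_ju_jg_i=k(y+c_ju_jg_i)+(kc_j-a_j)u_j(-g_i)\in\mathcal{C},
$$
and \eqref{cone} gives $\zeta_i\geq a_iFu_i>0$.
\end{proof}

\section{\bf Spectral analysis}\label{sec3}

In this section $\om$ is any bounded convex domain of class $C^3$. The
definitions \eqref{y} and \eqref{zeta} do not require symmetry.

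Since $V_i\leq C/d$, Hardy's inequality gives
$\ino V_i\phi^2\leq C\|\nabla\phi\|_2\|\phi\|_2$, so that $H^1_0(\om)$ is
compactly embedded in $L^2(V_i\,dx)$. Therefore $\chi\mapsto G[V_2\chi]$ is a
compact injective operator from $L^2(V_2\,dx)$ to $L^2(V_1\,dx)$, with adjoint
$\chi\mapsto G[V_1\chi]$. Its singular values are the reciprocals of the
positive eigenvalues $\Lambda_l$ of \eqref{eig}, and the eigenfunctions
$(\phi_{1,l},\phi_{2,l})$ can be chosen so that
\begin{equation}\label{orth}
\ino V_i\phi_{i,l}\phi_{i,l'}=\delta_{ll'},\qquad i=1,2.
\end{equation}
They belong to $C^{1,r}(\oom)\cap C^\infty(\om)$. Indeed, Hardy's inequality
and elliptic regularity give first $\phi_{i,l}\in H^2(\om)$, then
$\phi_{i,l}/d\in L^s(\om)$ and $\phi_{i,l}\in W^{2,s}(\om)$ for any finite $s$.
The second variation is the indefinite quadratic form
$$
Q(\phi_1,\phi_2)=\ino\left(2\nabla\phi_1\cdot\nabla\phi_2
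-V_1\phi_1^2-V_2\phi_2^2\right),\qquad\phi_1,\phi_2\in H^1_0(\om).
$$
Our goal is the following criterion.

\begin{proposition}\label{spec}
If $\zeta_1,\zeta_2>0$ on $\oom$, then $\Lambda_2>1$.
\end{proposition}

We assume $\zeta_1,\zeta_2>0$ on $\oom$ for the rest of the section, and we
abbreviate
$$
s_i=a_iu_i,\qquad\eta=ky,\qquad
D=|F+\bar g_1g_2|^2=F^2+2F\,g_1\cdot g_2+|g_1|^2|g_2|^2.
$$
Thus $\zeta_i=Fs_i-|g_i|^2s_j-g_i\cdot\eta$. To a real function $w$ and a
vector field $X$ we associate
\begin{equation}\label{test}
\phi_i=ws_i+X\cdot g_i,\qquad\xi=w\eta+FX-g_1g_2\bar X.
\end{equation}
When $w$ and $X-wx$ are constant, $(\phi_1,\phi_2)$ is the derivative of the
solution along a family of scalings and translations.

\begin{lemma}\label{linalg}
At any point of $\oom$ we have $D>0$, and the linear map
$(w,X)\mapsto(\phi_1,\xi)$ is an isomorphism of $\R\times\C$. If
$\phi_1=\xi\cdot\nu=0$ at a point of $\pa\om$, then $w=\phi_2=X\cdot\nu=0$ at
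that point.
\end{lemma}

\begin{proof}
Since $F+|g_1|^2>0$ on $\oom$, we have
$$
0<F\zeta_1+|g_1|^2\zeta_2=(F^2-|g_1|^2|g_2|^2)s_1
-\big(g_1(F+\bar g_1g_2)\big)\cdot\eta.
$$
The right hand side would vanish if $F+\bar g_1g_2=0$, so $D>0$. Next,
\eqref{test} implies
\begin{equation}\label{wz}
w\zeta_i=F\phi_i-|g_i|^2\phi_j-g_i\cdot\xi,\qquad i=1,2.
\end{equation}
If $\phi_1=0$ and $\xi=0$, then $w\zeta_1=-|g_1|^2\phi_2$ and
$w\zeta_2=F\phi_2$. Hence $w(F\zeta_1+|g_1|^2\zeta_2)=0$, so $w=0$ and then
$\phi_2=0$. For $w=0$ we have $\xi+2\phi_2g_1=(F+g_1\bar g_2)X$, which gives
$X=0$.

At a boundary point where $\phi_1=\xi\cdot\nu=0$ we have $F=0$ and
$g_i\cdot\xi=0$. Then \eqref{wz} gives $w=0$ for $i=2$ and $\phi_2=0$ for
$i=1$. Finally $X\cdot g_1=\phi_1=0$.
\end{proof}

\begin{lemma}\label{identity}
Let $w$ and $X$ be of class $C^1(\oom)\cap C^\infty(\om)$, with
$w=X\cdot\nu=0$ on $\pa\om$. Define $\phi_1,\phi_2,\xi$ by \eqref{test} and
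assume that
\begin{equation}\label{constr}
\pa\xi=f_1\phi_1+f_2\phi_2\quad\mbox{in }\om.
\end{equation}
Then, with $R=\pa\bar\xi+2\bar g_1\pa\phi_2+2\bar g_2\pa\phi_1$,
\begin{equation}\label{main}
Q(\phi_1,\phi_2)=2\ino\frac{F|R|^2+\zeta_1\zeta_2|\nabla w|^2}{D}
+\int_{\pa\om}\kappa\,|g_1||g_2||X|^2\,ds.
\end{equation}
In particular $Q(\phi_1,\phi_2)>0$ unless $w\equiv0$ and $X\equiv0$.
\end{lemma}

\begin{proof}
Note that $\phi_1=\phi_2=0$ on $\pa\om$. Let us write
\begin{gather*}
h=f_1\phi_1+f_2\phi_2,\qquad L_j=-\Delta\phi_j-V_i\phi_i,\\
\sg=\pa w,\qquad m=\pa X-w,\qquad n=\pa\bar X,\qquad S=\eta+2s_1g_2+2s_2g_1.
\end{gather*}

STEP 1. We express \eqref{constr} and $R$ in terms of $\sg,m,n$. By \eqref{ai},
$h=(k+1)wF+X\cdot\nabla F$. Differentiating \eqref{test} and using
\eqref{closed} and \eqref{y}, we get
\begin{align*}
\pa\xi&=h+\eta\sg+Fm-g_1g_2n,\\
\pa\bar\xi&=\bar\eta\sg+Fn-\bar g_1\bar g_2m-(k+1)w\bar g_1\bar g_2
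-(X\cdot\nabla)(\bar g_1\bar g_2),\\
2\pa\phi_i&=\pi_i+(a_i+1)w\bar g_i+(X\cdot\nabla)\bar g_i,
\qquad\mbox{where }\pi_i=2s_i\sg+\bar g_im+g_in.
\end{align*}
Therefore \eqref{constr} means
\begin{equation}\label{c2}
Fm=g_1g_2n-\eta\sg,
\end{equation}
and, since $a_1+a_2+2=k+1$,
\begin{equation}\label{R}
R=\bar S\sg+\bar g_1\bar g_2m+(F+2g_1\cdot g_2)n.
\end{equation}

STEP 2. We use translation invariance. As $h$ is real, \eqref{constr} gives
$\pb\pa\bar\xi=\pa h$. Moreover $\pb\bar g_i=-\frac12f_j$ and
$\pa f_i=\frac12V_i\bar g_i$. Hence $2\pb R=-(\bar g_1L_2+\bar g_2L_1)$, and so
\begin{equation}\label{tr}
(X\cdot g_1)L_2+(X\cdot g_2)L_1=-2\re(X\pb R)
=2\re(R\bar n)-\dv\big(\overline{XR}\big).
\end{equation}

STEP 3. We use scaling invariance. Let
$$
J=s_1\nabla\phi_2-\phi_2\nabla s_1+s_2\nabla\phi_1-\phi_1\nabla s_2.
$$
From $a_ip_i=a_j+2$ and $\dv\xi=2h$ it follows that
$$
s_1L_2+s_2L_1=-\dv J-2h=-\dv(J+\xi).
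$$
Put $T=\eta+s_1g_2+s_2g_1$, so that $\dv T=(k-1)(F+g_1\cdot g_2)$. Inserting
$\nabla\phi_i=\bar\pi_i+(a_i+1)wg_i+(X\cdot\nabla)g_i$ in $J$, we find
$J+\xi=s_1\bar\pi_2+s_2\bar\pi_1+wT+Z$, where
$$
Z=Dy\,X+s_1(X\cdot\nabla)g_2+s_2(X\cdot\nabla)g_1
-a_1(X\cdot g_2)g_1-a_2(X\cdot g_1)g_2.
$$
By \eqref{Dy},
$$
(X\cdot\nabla)T-Z=(k-1)\big(Dy\,X+(X\cdot g_1)g_2+(X\cdot g_2)g_1\big)=X\dv T.
$$
The field $N=(X\cdot\nabla)T-(T\cdot\nabla)X+T\dv X-X\dv T$ is divergence free,
and
$$
Z-N=(T\cdot\nabla)X-T\dv X=\bar T\bar n-T\bar m-wT.
$$
Consequently
$$
K:=J+\xi-N=s_1\bar\pi_2+s_2\bar\pi_1+\bar T\bar n-T\bar m
=4s_1s_2\bar\sg-\eta\bar m+\bar S\bar n,
$$
and
\begin{equation}\label{sc}
w(s_1L_2+s_2L_1)=-w\dv K=2\re(\sg K)-\dv(wK).
\end{equation}
Adding \eqref{tr} and \eqref{sc}, with $I:=\re(R\bar n+\sg K)$, we arrive at
\begin{equation}\label{ptw}
2\nabla\phi_1\cdot\nabla\phi_2-V_1\phi_1^2-V_2\phi_2^2
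=2I+\dv\big(\nabla(\phi_1\phi_2)-wK-\overline{XR}\big).
\end{equation}

STEP 4. We write $I$ as a sum of squares. By \eqref{R},
$$
I=(F+2g_1\cdot g_2)|n|^2+2\re(\bar S\sg\bar n)+4s_1s_2|\sg|^2
+\re\big((g_1g_2n-\eta\sg)\bar m\big).
$$
Let $B=F\bar S-\bar g_1\bar g_2\eta$. Eliminating $m$ by \eqref{c2} we obtain
\begin{equation}\label{FI}
FI=D|n|^2+2\re(B\sg\bar n)+(|\eta|^2+4Fs_1s_2)|\sg|^2,\qquad FR=Dn+B\sg.
\end{equation}
Now $\bar B=B_0+2FB_1$ with $B_0=F\eta-g_1g_2\bar\eta$ and
$B_1=s_1g_2+s_2g_1$. If $E_i=Fs_i-|g_i|^2s_j$, then expanding the products
gives
\begin{align*}
|B_0|^2&=D|\eta|^2-4F(g_1\cdot\eta)(g_2\cdot\eta),\\
B_0\cdot B_1&=E_1\,g_2\cdot\eta+E_2\,g_1\cdot\eta,\\
F|B_1|^2&=Ds_1s_2-E_1E_2.
\end{align*}
Since $\zeta_i=E_i-g_i\cdot\eta$, these add up to
$$
|B|^2=D(|\eta|^2+4Fs_1s_2)-4F\zeta_1\zeta_2.
$$
Completing the square in \eqref{FI}, and using $4|\sg|^2=|\nabla w|^2$ and
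$F>0$ in $\om$, we conclude that
$$
I=\frac{F|R|^2+\zeta_1\zeta_2|\nabla w|^2}{D}.
$$

STEP 5. We integrate \eqref{ptw}. The vector field there is continuous on
$\oom$ and has bounded divergence, and its first two terms vanish on $\pa\om$.
On $\pa\om$ write $X=\beta\tau$ with $\beta$ real. Then
$\xi=|g_1||g_2|\beta\tau$ by \eqref{yid}, and
$\overline{XR}\cdot\nu=\beta\re(\tau\nu R)$. The term
$2\bar g_1\pa\phi_2+2\bar g_2\pa\phi_1$ of $R$ is a real multiple of
$\bar\nu^2$, while $\pb\bar\xi=h$ is real and $\tau\bar\nu$ is purely
imaginary. Therefore
$$
\re(\tau\nu R)=\re(\nu\tau\,\pa\bar\xi)
=\re\big(\nu(\tau\pa+\bar\tau\pb)\bar\xi\big)
=\nu\cdot\pa_\tau\xi=-\kappa\,\xi\cdot\tau,
$$
where the last equality comes from differentiating $\xi\cdot\nu=0$. Thus
$-\overline{XR}\cdot\nu=\kappa|g_1||g_2|\beta^2$, and \eqref{main} follows.

Finally, suppose that $Q(\phi_1,\phi_2)=0$. Then $w\equiv0$ and $R\equiv0$. By
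\eqref{FI} we have $n\equiv0$, and by \eqref{c2} also $m\equiv0$. So $X$ is
constant and, being tangent to $\pa\om$, it vanishes.
\end{proof}

\begin{proof}[The proof of Proposition \ref{spec}]
Suppose that $\Lambda_2\leq1$, and let $W$ be the two-dimensional space spanned
by $\phi_{1,1}$ and $\phi_{1,2}$. If $\phi_1=t_1\phi_{1,1}+t_2\phi_{1,2}$, then
$-\Delta\phi_1=V_2\chi$ with
$\chi=t_1\Lambda_1\phi_{2,1}+t_2\Lambda_2\phi_{2,2}$. By \eqref{orth}, for any
$\phi_2\in H^1_0(\om)$,
\begin{equation}\label{neg}
Q(\phi_1,\phi_2)=\ino\big(V_2\chi^2-V_1\phi_1^2-V_2(\phi_2-\chi)^2\big)
\leq\sum_{l=1}^2t_l^2(\Lambda_l^2-1)\leq0.
\end{equation}

We now construct a pair with $\phi_1\in W$ to which Lemma \ref{identity}
applies. By Lemma \ref{linalg}, the relations \eqref{test} determine $w$, $X$
and $\phi_2$ as linear functions of $(\phi_1,\xi)$, with coefficients in
$C^{1,r}(\oom)\cap C^\infty(\om)$. Write $\phi_2=\ell\phi_1+\mathbf{b}\cdot\xi$.
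Let $C^{2,r}_\nu$ be the space of real functions $\Psi\in C^{2,r}(\oom)$ with
$\pa_\nu\Psi=0$ on $\pa\om$, and consider
$$
\mathcal{L}:C^{2,r}_\nu\times W\to C^{0,r}(\oom),\qquad
\mathcal{L}(\Psi,\phi_1)=\Delta\Psi-2f_1\phi_1
-2f_2(\ell\phi_1+\mathbf{b}\cdot\nabla\Psi).
$$
The Neumann Laplacian is a Fredholm operator of index zero and the other terms
are compact. Hence $\mathcal{L}$ has index $\dim W=2$, and its kernel has
dimension at least two. So the kernel contains an element $(\Psi,\phi_1)$ which
is not a multiple of $(1,0)$.

Put $\xi=\nabla\Psi$, which is smooth in $\om$ by interior regularity, and let
$w,X,\phi_2$ be determined by $(\phi_1,\xi)$. Since $(\phi_1,\xi)\not\equiv0$,
also $(w,X)\not\equiv0$. By Lemma \ref{linalg}, $w=\phi_2=X\cdot\nu=0$ on
$\pa\om$. Moreover $\pa\xi=\frac12\Delta\Psi=f_1\phi_1+f_2\phi_2$. Lemma
\ref{identity} gives $Q(\phi_1,\phi_2)>0$, in contradiction with \eqref{neg}.
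\end{proof}

\section{\bf Uniqueness and exact multiplicity}\label{sec4}

In this section $\om$ is symmetric.

\begin{proof}[The proof of Theorem \ref{thmLE}]
By Corollary \ref{pos} and Proposition \ref{spec}, every solution has
$\Lambda_2>1$. The pair $(\sqrt{p_2}\,u_1,\sqrt{p_1}\,u_2)$ solves \eqref{eig}
with $\Lambda=(p_1p_2)^{-1/2}<1$, so this number is $\Lambda_1$. This proves
part 2 for every solution.

The solutions of \LE\ are the zeros of
$$
\Phi:\mathcal{E}\times\mathcal{P}^2\to(C^1_0(\oom))^2,\qquad
\Phi(\bp,\bu)=\big(u_1-G[u_2^{p_2}],\,u_2-G[u_1^{p_1}]\big).
$$
The formula $u^p=d^{\,p}\exp(p\log(u/d))$ shows that $(p,u)\mapsto u^p$ is real
analytic from $(0,+\infty)\times\mathcal{P}$ to $L^\infty(\om)$, and
$G:L^\infty(\om)\to C^1_0(\oom)$ is compact. Thus $\Phi$ is real analytic and
$D_\bu\Phi$ is a compact perturbation of the identity. At a zero of $\Phi$ it
is injective by part 2, hence invertible. By the analytic implicit function
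theorem (\cite{BT}), near each of its points the zero set of $\Phi$ is the
graph of a real analytic function of $\bp$.

By Lemma \ref{cpt} with $\al_{i,n}=0$, the projection of the zero set on
$\mathcal{E}$ is proper. Therefore the number of solutions is finite and
locally constant in $\bp$. Since $\mathcal{E}$ is connected, it is constant,
and by Lemma \ref{near1} it equals one. Parts 1 and 3 follow.
\end{proof}

\begin{proof}[The proof of Corollary \ref{cor}]
For $(a)$, the maximum principle gives $-\Delta u>0$, so the problem is
equivalent to \LE\ for $(u,-\Delta u)$ with $\bp=(p,1)$.

For $(b)$, minimizers exist because $W^{2,q}(\om)$ is compactly embedded in
$C(\oom)$. Let $u$ be one of them and $\varrho=-\Delta u$. If $\varrho$ changed
sign, then $G[|\varrho|]>|u|$ in $\om$ and $G[|\varrho|]$ would have a smaller
quotient. So we may assume $\varrho\geq0$. The Euler-Lagrange equation is
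$\varrho^{q-1}=c\,G[u^{s-1}]$ with $c>0$, and since $q\neq s$ we can reduce to
$c=1$ by multiplying $u$ by a constant. Then $(u,\varrho^{q-1})$ solves \LE\
with $\bp=(s-1,\frac1{q-1})\in\mathcal{E}$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{thmH}]
$(a)$ Let $C_0\mu_0(1+p_i)2^{p_i}\leq\frac12$ for $i=1,2$. Then the map
$$
(v_1,v_2)\mapsto\big(\mu_2G[(1+v_2)^{p_2}],\,\mu_1G[(1+v_1)^{p_1}]\big)
$$
is a contraction of the set $\{0\leq v_1,v_2\leq1\}\subset(C(\oom))^2$ into
itself, so \HH\ has exactly one solution in this set. For any solution,
$\|v_i\|_\infty\leq1$ implies $\|v_j\|_\infty\leq1$. Hence all the other
solutions, which we call large, satisfy $\|v_i\|_\infty>1$ for $i=1,2$.

Put $\al_i=(\mu_j\mu_i^{p_j})^{1/(p_1p_2-1)}$, so that
$\al_j\mu_i=\al_i^{p_i}$. The substitution $u_i=\al_iv_i$ turns \HH\ into
\eqref{LEa}, and $\al_i\to0$ as $\mu_1,\mu_2\to0$. By Lemma \ref{cpt} and
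Theorem \ref{thmLE}, the rescaled large solutions converge in $C^1$ to the
solution $\bu^*$ of \LE\ as $\mu_1,\mu_2\to0$.

On the other hand, the map
$(\al_1,\al_2,\bu)\mapsto(u_j-G[(\al_i+u_i)^{p_i}])_{j=1,2}$ and its derivative
in $\bu$ are continuous on $[0,1]^2\times\mathcal{P}^2$. Indeed,
$d\,(\al_i+u_i)^{p_i-1}$ is $O(d^{\min\{1,p_i\}})$, locally uniformly in
$(\al_i,u_i)$, and so depends continuously on $(\al_i,u_i)$ in $L^\infty$.
Since $\bu^*$ is nondegenerate, the implicit function theorem shows that for
small $\al_1,\al_2$ problem \eqref{LEa} has exactly one solution in a fixed
small neighborhood of $\bu^*$. The corresponding solution of \HH\ is large,
because $\al_i\to0$. Thus there is exactly one large solution if $\mu_0$ is
small enough.

$(b)$ We write $\|u\|_p=(\ino|u|^p)^{1/p}$ for any $p>0$. A solution of \PL\
with $\al_1=\al_2=0$ has $\lm>0$, and by \eqref{ai} the functions
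$u_i=\lm^{1+a_i/2}\psi_i$ form the unique solution of \LE. The constraints
become $\|u_i\|_{p_i}=\lm^{a_i/2}$, $i=1,2$. They can be met, and then by a
single $\lm$, if and only if
$$
\mathcal{D}(\bp):=\frac{\|u_1\|_{p_1}^{p_1+1}}{\|u_2\|_{p_2}^{p_2+1}}=1.
$$
Let $\mathcal{Z}=\{\mathcal{D}=1\}$. It contains the diagonal, where $u_1=u_2$.
By Theorem \ref{thmLE} the function $\mathcal{D}$ is real analytic on the
connected open set $\mathcal{E}$, so it remains to show that
$\mathcal{D}\not\equiv1$.

Take $p_1=1$ and $p_2\to+\infty$. Since $\ino u_1^2=\ino u_2^{p_2+1}$,
\begin{equation}\label{Dest}
\mathcal{D}(1,p_2)=\frac{\|u_1\|_1^2}{\|u_1\|_2^2}\,
\frac{\ino u_2^{p_2+1}}{\|u_2\|_{p_2}^{p_2+1}}\leq
\frac{\|u_1\|_1^2}{\|u_1\|_2^2}\,\frac{\|u_2\|_\infty}{\|u_2\|_{p_2}}.
\end{equation}
On the right we may replace $u_1,u_2$ by their multiples $U_1=G[\varrho]$,
$U_2=G[U_1]$, where $\varrho=u_2^{p_2}/\ino u_2^{p_2}$. By Lemma \ref{mp},
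$\int_{\om/2}\varrho\geq\frac14$, so $\ino U_1=\ino\varrho\,G[1]$ stays away
from zero. As $\|\varrho\|_1=1$, the functions $U_1$ are bounded in
$W^{1,3/2}_0(\om)$ (\cite{St}). Along a subsequence $U_1\to U$ in $L^2$, where
$0\not\equiv U\in W^{1,3/2}_0(\om)$ is nonnegative, and $U_2\to G[U]\not\equiv0$
uniformly. The last quotient in \eqref{Dest} then tends to $1$. The first one
tends to $\|U\|_1^2/\|U\|_2^2$, which is smaller than $1$ because $|\om|=1$ and
$U$ is not constant. Hence $\mathcal{D}(1,p_2)<1$ for some $p_2$.
\end{proof}

\appendix

\section{Uniqueness for equal exponents close to one}\label{app}

The next lemma is known (\cite{Lin,DGP}). We recall the short argument, so that
the proof of Theorem \ref{thmLE} does not depend on any scalar uniqueness
theorem.

\begin{lemma}\label{near1}
Let $\om$ be symmetric. If $p_1=p_2=p>1$, then every solution of \LE\ has
$u_1=u_2$. If $p$ is close enough to $1$, there is exactly one solution.
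\end{lemma}

\begin{proof}
The first assertion follows from
$$
\ino|\nabla(u_1-u_2)|^2=-\ino(u_1^p-u_2^p)(u_1-u_2)\leq0.
$$
So we deal with $-\Delta u=u^p$, for which a positive solution is obtained by
minimizing $\|\nabla u\|_2/\|u\|_{p+1}$ on $H^1_0(\om)\setminus\{0\}$. Let
$\lm_1<\lm_2$ be the first two Dirichlet eigenvalues of $-\Delta$ in $\om$.

Let $u_n$ be positive solutions with exponents $q_n\to1^+$, and put
$t_n=\|u_n\|_\infty^{q_n-1}=u_n(0)^{q_n-1}$. If $t_n\to+\infty$ along a
subsequence, then $u_n(x/\sqrt{t_n})/u_n(0)$ subconverges to a nonnegative
solution of $-\Delta U=U$ in $\R^2$ with $U(0)=1$. This is impossible, because
$U$ would be constant. Hence $t_n$ is bounded. Along any subsequence with
$t_n\to t$, the functions $u_n/u_n(0)$ subconverge to a nontrivial nonnegative
Dirichlet eigenfunction with eigenvalue $t$. Therefore $t_n\to\lm_1$.

Suppose that for each $n$ there is a second solution $\tilde u_n$, with
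corresponding value $\tilde t_n$. Since
$\ino u_n\tilde u_n(u_n^{q_n-1}-\tilde u_n^{q_n-1})=0$, the difference
$z_n=u_n-\tilde u_n$ changes sign. Testing its equation with $z_n^\pm$ gives
$$
\ino|\nabla z_n^\pm|^2\leq q_n\max\{t_n,\tilde t_n\}\ino(z_n^\pm)^2.
$$
By the min-max principle $\lm_2\leq q_n\max\{t_n,\tilde t_n\}\to\lm_1$, a
contradiction.
\end{proof}

\end{document}
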